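# Completeness of Bäcklund–Darboux Transformations and a Convergent Discretization of Kupershmidt's Super KdV Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** All rational Darboux transformations of Kupershmidt's super KdV equation over a Grassmann algebra are determined. Each is locally a chain of binary transformations, sign changes, nilpotent time shifts and classical Darboux transformations of purely bosonic potentials. In particular, the elementary transformation of the KdV equation has no extension when the fermion is generic. For any number of fermions, the binary transformation gives a birational, multidimensionally consistent difference-difference system. Every smooth real periodic solution of the super KdV equation is a limit of nonsingular solutions of this system, with an error of second order.

*2020 Mathematics Subject Classification:* 35Q53; 37K35; 39A36

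## 1 Introduction

The KdV equation can be coupled to anticommuting fields in several integrable ways. The oldest such system is due to Kupershmidt [1]:

$$u_t=u_{xxx}-6uu_x+12\xi_{xx}\xi,\qquad \xi_t=4\xi_{xxx}-6u\xi_x-3u_x\xi, \tag{1}$$

where $u$ is even and $\xi$ is odd. It is different from the supersymmetric KdV equation of Manin and Radul [2].

Bäcklund transformations have long been used to produce discrete integrable systems [3]. This method was extended to Grassmann-valued fields in [4, 5]. Xue and Liu [6] applied it to the two-fermion generalization of (1) found by Holod and Pakuliak [7]. They constructed two elementary Darboux transformations (see also [8]) and a binary one, which extends Levi's transformation [9]. The elementary transformations give difference-difference systems, from which Yang–Baxter maps were later derived [10].

Less is known about (1) itself. In [6] only the binary transformation could be reduced to (1), and the reduction of the elementary ones was left open. The resulting superposition formula contains $x$-derivatives, so it is a differential-difference system. More recently, Xue, Wang and Liu [11] presented four Darboux matrices linear in the spectral parameter, and the one that they reduce to (1) is again the binary one. To our knowledge, Darboux matrices of arbitrary degree have not been classified, and continuum limits of super KdV lattices have been studied only by formal expansion, as in [5].

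This paper has three results.

- Theorem 2 describes all rational Darboux transformations of (1). Corollary 3 answers the question left in [6]: for a generic fermion the elementary transformations cannot be reduced.
- Theorem 6 gives a fully discrete, multidimensionally consistent version of (1).
- Theorem 7 proves that it approximates every smooth real periodic solution, with an error bound.

Fields take values in a Grassmann algebra $\Lambda$ with finitely many generators. We write $f^{\langle j\rangle}$ for the component of $f$ of degree $j$, and $f^\circ=f^{\langle0\rangle}$ for its body. An element is invertible exactly when its body is. The subscripts $[1]$, $[2]$ denote transformed fields or lattice shifts.

Section 2 sets up the spectral problem and the binary transformation. Section 3 contains the classification, Section 4 the discrete system, and Section 5 its continuum limit. Section 6 is a short summary.

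## 2 A multi-component super KdV system

Except in Section 3, we allow $\xi$ to be a column of $N$ odd fields. We put $\xi\cdot\eta=\sum_a\xi_a\eta_a$, so that $\xi\cdot\xi=0$, and read $\xi_{xx}\xi$ in (1) as $\xi_{xx}\cdot\xi$. For $N=2$ this is the system of [6, 7] in the variables $\xi_1\pm i\xi_2$. The spectral problem is

$$\chi_x=\mathcal L\chi,\qquad \chi=\begin{pmatrix}\psi\\ \psi_x\\ \sigma\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}0&1&0\\ \lambda+u&0&\xi^{\rm T}\\ \xi&0&0\end{pmatrix}. \tag{2}$$

For a column $\chi=(a,b,\sigma)^{\rm T}$ with $a,b$ even and $\sigma$ odd, define

$$\chi^\flat=(-b,\ a,\ -\sigma^{\rm T}),\qquad \omega(\chi,\chi')=\chi^\flat\chi'.$$

The form $\omega$ is skew-symmetric. If $\chi$ and $\chi'$ solve (2) at $\lambda$ and $\lambda'$, then

$$\omega(\chi,\chi')_x=(\lambda'-\lambda)\psi\psi'. \tag{3}$$

Let $w_x=u$, and let $E$ be the matrix unit in position $(2,1)$. The gauge transformation $\varphi=(1-\frac w2E)\chi$ preserves $\omega$ and gives

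$$\varphi_x=\mathcal U\varphi,\qquad \mathcal U=\begin{pmatrix}w/2&1&0\\ \lambda+\rho&-w/2&\xi^{\rm T}\\ \xi&0&0\end{pmatrix},\qquad \rho=\frac{w_x}2-\frac{w^2}4. \tag{4}$$

We collect the fields in the column $z=(w,\rho,2\xi)^{\rm T}$.

**Proposition 1.** *Let $\varphi_1$ solve (4) at $\lambda=p$, with first entry $\psi_1$. Let $F$ be even and invertible, with $F_x=\psi_1^2$. Put*

$$z_{[1]}=z-\frac{2\psi_1}{F}\varphi_1,\qquad \mathcal W=1-\frac{K}{\lambda-p},\qquad K=\frac{\varphi_1\varphi_1^\flat}{F}. \tag{5}$$

*Then $z_{[1]}$ satisfies the last relation in (4), $\mathcal W$ preserves $\omega$, and $\mathcal W_x+\mathcal W\mathcal U-\mathcal U_{[1]}\mathcal W=0$. The inverse transformation has the same form, with $\varphi_1/F$ and $-1/F$ in place of $\varphi_1$ and $F$.*

*Proof.* Let $v=w_{[1]}-w=-2\psi_1^2/F$. The first row of (4) gives $v_x=2(\rho_{[1]}-\rho)+wv+v^2/2$, which is the first assertion. The second follows from $K^2=0$ and $\omega(K\varphi,\varphi')=-\omega(\varphi,K\varphi')$.

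The polynomial part of the intertwining relation is $\mathcal U_{[1]}-\mathcal U=EK-KE$, which is the first formula in (5). Its residue at $p$ vanishes because

$$K_x=[\mathcal U(p),K]-\frac{\psi_1^2}{F}K,\qquad KEK=\frac{\psi_1^2}{F}K.$$

Finally, $(EK-KE)\varphi_1=-\psi_1^2\varphi_1/F$. So $\varphi_1/F$ solves the transformed problem at $p$, and the new data replace $K$ by $-K$. ∎

For $N=1$ this is the binary transformation of [6] in a different gauge.

## 3 Darboux and Bäcklund transformations

In this section $N=1$, $\Lambda$ is complex, and the fields are smooth on an interval. A Darboux transformation of (1), or of any flow of its hierarchy, is at each instant a transformation of (2). We therefore classify the latter.

A *Darboux matrix* from $(u,\xi)$ to $(\tilde u,\tilde\xi)$ is an even supermatrix $\mathcal W$ such that

$$\mathcal W_x+\mathcal W\mathcal L-\tilde{\mathcal L}\mathcal W=0.$$

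We require it to be a polynomial in $\lambda$ with smooth coefficients, divided by a nonzero element of $\mathbb C[\lambda]$. We also require its body $\operatorname{diag}(A,h)$, where $A$ is a $2\times2$ block, to be invertible. Then $f=\det A$ and $h$ do not depend on $x$, so they are nonzero elements of $\mathbb C(\lambda)$. Products and inverses of Darboux matrices are Darboux matrices.

The adjoint with respect to $\omega$ is

$$\begin{pmatrix}a&b&\alpha\\ c&d&\beta\\ \gamma&\delta&e\end{pmatrix}^{\dagger}=\begin{pmatrix}d&-b&\delta\\ -c&a&-\gamma\\ -\beta&\alpha&e\end{pmatrix}.$$

It reverses products, and $\mathcal L^\dagger=-\mathcal L$. We call $\mathcal W$ *orthosymplectic* if $\mathcal W^\dagger\mathcal W=1$. Four kinds of transformations will be needed.

**Case 1.** The binary transformation (5), with $p\in\mathbb C$. In the gauge (2) its matrix is

$$\mathcal B=\Big(1+\frac v2E\Big)\Big(1-\frac{\chi_1\chi_1^\flat}{(\lambda-p)F}\Big).$$

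**Case 2.** The sign change $\xi\to-\xi$, with matrix $R_0=\operatorname{diag}(1,1,-1)$.

**Case 3.** Nilpotent time shifts. A matrix with $X^\dagger=-X$ has the form

$$X=\begin{pmatrix}\alpha&\beta&\vartheta\\ \gamma&-\alpha&\vartheta'\\ \vartheta'&-\vartheta&0\end{pmatrix}.$$

Let $\delta\mathcal L$ be the variation of $\mathcal L$ under $(\delta u,\delta\xi)$. The equation $X_x+[X,\mathcal L]=\delta\mathcal L$ fixes $\alpha=-\beta_x/2$, $\vartheta'=\vartheta_x+\beta\xi$ and $\gamma=\alpha_x+(\lambda+u)\beta+\vartheta\xi$. What remains is

$$\begin{aligned}\delta\xi&=\vartheta_{xx}-(\lambda+u)\vartheta+\beta\xi_x+\tfrac32\beta_x\xi,\\ \delta u&=-\tfrac12\beta_{xxx}+2(\lambda+u)\beta_x+u_x\beta+3\vartheta_x\xi+\vartheta\xi_x.\end{aligned} \tag{6}$$

For $\delta u=\delta\xi=0$ there is a series solution $\beta=1+O(\lambda^{-1})$, $\vartheta=O(\lambda^{-1})$ whose coefficients are differential polynomials. They are found recursively from the first equation and the first integral

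$$-\tfrac12\beta\beta_{xx}+\tfrac14\beta_x^2+(\lambda+u)\beta^2+2\vartheta\vartheta_x+3\beta\vartheta\xi=\lambda.$$

The polynomial parts of $\lambda^j\beta$ and $\lambda^j\vartheta$ define a matrix $X=P_j$ for which $(\delta u,\delta\xi)$ is independent of $\lambda$. This is the flow $\partial_{t_j}$ of Kupershmidt's hierarchy, with $t_0=x$ and $t_1=4t$.

For an even nilpotent constant $c$, the shift $\exp(c\,\partial_{t_j})(u,\xi)$ is a finite sum. Its Darboux matrix is the value at $t_j=c$ of the power series solution of $S_{t_j}=P_jS$, $S(0)=1$. This matrix is polynomial in $\lambda$, orthosymplectic, and equal to $1+cP_j$ modulo $c^2$.

**Case 4.** The classical Darboux transformation of a potential with $\xi=0$. Take an invertible solution $\psi_1$ at $p\in\mathbb C$, and put $v=-2\psi_{1,x}/\psi_1$ and $\tilde u=u+v_x$. The matrix is $\operatorname{diag}(A_p,1)$, where

$$A_p=\begin{pmatrix}v/2&1\\ \lambda-p+v^2/4&v/2\end{pmatrix},\qquad \det A_p=p-\lambda.$$

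**Theorem 2.** *Let $\mathcal W$ be a Darboux matrix from $(u,\xi)$ to $(\tilde u,\tilde\xi)$. Near each point of an open dense set, $(\tilde u,\tilde\xi)$ is obtained from $(u,\xi)$ by a finite chain of transformations of Cases 1–4. Moreover:*

1. *If $f$ is a square in $\mathbb C(\lambda)$, Case 4 is not needed.*
2. *If $f\ne h^2$, each of the two potentials is connected to a purely bosonic one by transformations of Case 1 alone.*

**Corollary 3.** *Let $\xi^{\langle k\rangle}$ be the lowest nonzero component of $\xi$. Suppose that $Q(\partial_x^2-u^\circ)\xi^{\langle k\rangle}\neq0$ for every nonzero polynomial $Q$. Then every Darboux matrix starting from $(u,\xi)$ has $f=h^2$. In particular, none has $A=A_p$, so the elementary transformations of [6] cannot be reduced to (1) at such a potential.*

Factorization into simple elements is known for rational loops in classical groups [12, 13]. Here we must also treat nilpotent coefficients, arbitrary behaviour at $\lambda=\infty$, and matrices that do not preserve $\omega$. In the proofs we pass to smaller intervals freely. This suffices, because the argument may be started on any subinterval.

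Fix $p\in\mathbb C$ and put $\tau=\lambda-p$. Let $G_+\subset G$ be the groups of orthosymplectic matrices over $\Lambda[[\tau]]$ and $\Lambda((\tau))$. The fundamental matrix of (2) that equals $1$ at a base point has a Taylor series at $p$ with values in $G_+$.

**Lemma 4.** *Let $\Psi$ be a solution of (2) with values in $G_+$, and let $g\in G$ be constant. There is a chain of binary transformations with parameter $p$ whose matrix $\mathcal B$ satisfies $\mathcal B\Psi g\in G_+$.*

*Proof.* Call $g$ admissible if this holds for every potential and every $\Psi$. Elements of $G_+$ are admissible. So are products of admissible elements, since $\mathcal B\Psi g$ solves the transformed problem.

Let $D=\operatorname{diag}(\tau,\tau^{-1},1)$. Write the first column of $\Psi$ as $\chi_1+\tau\chi_1'+\cdots$, and put $F=\omega(\chi_1,\chi_1')$. By (3), $F_x=\psi_1^2$. Hence $F^\circ$ does not vanish identically on any interval, and we may assume that $F$ is invertible. Since $\Psi$ is orthosymplectic,

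$$\chi_1^\flat\Psi=\big(\tau F+O(\tau^2),\ 1+O(\tau),\ O(\tau)\big).$$

With $\mathcal B$ as in Case 1, the three columns of $\mathcal B\Psi$ are therefore $O(\tau)$, $O(\tau^{-1})$ and $O(1)$. Thus $D^{-1}$ is admissible. Now put

$$J=\begin{pmatrix}0&1&0\\ -1&0&0\\ 0&0&1\end{pmatrix},\qquad n(\beta,\vartheta)=\begin{pmatrix}1&\beta&\vartheta\\ 0&1&0\\ 0&-\vartheta&1\end{pmatrix}.$$

Then $D=JD^{-1}J^{-1}$ is admissible. Since $D\,n(\beta,\vartheta)D^{-1}=n(\tau^2\beta,\tau\vartheta)$, every $n(\beta,\vartheta)\in G$ is admissible too.

It remains to show that $J$, $R_0$ and the matrices $n(\beta,\vartheta)$ generate $G$. Let $(g_1,g_2,\gamma)^{\rm T}$ be the first column of $g$. After multiplying by $J$ if necessary, we may assume that $g_2$ is invertible. Multiplication by $n((1-g_1)/g_2,\gamma/g_2)$ and then by $Jn(g_2,0)J^{-1}$ turns the column into $(1,0,0)^{\rm T}$. For a matrix with this first column, $g^\dagger g=1$ forces $g=n(\beta,\vartheta)$ or $g=R_0n(\beta,\vartheta)$. ∎

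**Lemma 5.** *An orthosymplectic Darboux matrix that is polynomial in $\lambda$ is, up to sign, a product of matrices of Cases 2 and 3. If its body is $1$, it is a product of matrices of Case 3.*

*Proof.* We have $f=h^2=1$. If $(\alpha,\beta)$ is the first row of $A$, the second row is $(\alpha_x+(\lambda+u^\circ)\beta,\ \alpha+\beta_x)$. Hence

$$\alpha^2+\alpha\beta_x-\alpha_x\beta-(\lambda+u^\circ)\beta^2=1.$$

Suppose $\beta\not\equiv0$. If $\deg\alpha\le\deg\beta$, the leading term of $\lambda\beta^2$ cannot cancel. If $\deg\alpha>\deg\beta$, that of $\alpha^2$ cannot. So $\beta=0$ and $A=\pm1$. Using a sign and Case 2, we may assume $\mathcal W^\circ=1$.

Suppose that $\mathcal W-1$ has no components of degree less than $k$, and let $X=\mathcal W^{\langle k\rangle}$. Then $X^\dagger=-X$. Moreover, $X$ satisfies (6) at the potential $(u^\circ,0)$, with left-hand sides independent of $\lambda$. The first equation gives $\vartheta=0$, because $\vartheta$ is a polynomial. The second shows that the leading coefficient of $\beta$ is constant. Subtracting multiples of the $P_j^\circ$ in turn, we find $X=\sum c_jP_j^\circ$ with even constants $c_j$ of degree $k$. Composition with the shifts by $-c_j$ removes $X$. The induction on $k$ ends because $\Lambda$ is finite-dimensional. ∎

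*Proof of Theorem 2.* First let $\mathcal W$ be orthosymplectic, with a pole at $p$. Then $\mathcal W\Psi=\tilde\Psi g$ for a constant $g\in G$. Lemma 4, applied to $g^{-1}$, gives $\mathcal B$ such that

$$\mathcal W\mathcal B^{-1}=\tilde\Psi\,(\mathcal B\Psi g^{-1})^{-1}$$

is regular at $p$. The matrices $\mathcal B^{\pm1}$ have no other poles. We remove all poles in this way and apply Lemma 5.

In general, put $M=\mathcal W^\dagger\mathcal W$. Then

$$M_x=[\mathcal L,M],\qquad M^\dagger=M,\qquad M^\circ=\operatorname{diag}(f,f,h^2).$$

If $f=h^2$, then $M=f(1+Y)$ with $Y$ nilpotent. The matrix $h^{-1}\mathcal W(1+Y)^{-1/2}$, defined by the finite binomial series, is an orthosymplectic Darboux matrix between the same potentials. The previous paragraph applies to it.

Now let $f\ne h^2$. The matrix $(M-f)(M-h^2)$ has zero body, so its $k$th power vanishes for some $k$. Choose a polynomial $q(s)$ over $\mathbb C(\lambda)$ that is congruent to $1$ modulo $(s-f)^k$ and to $-1$ modulo $(s-h^2)^k$. Then $R=q(M)$ satisfies

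$$R^2=1,\qquad R^\dagger=R,\qquad R_x=[\mathcal L,R],\qquad R^\circ=R_0.$$

At a pole $p$ of $R$, the matrix $r=\Psi^{-1}R\Psi$ is a constant involution in $G$ with body $R_0$. The binomial series defines $g=(rR_0)^{1/2}\in G$. Since $R_0gR_0=g^{-1}$, we have $r=gR_0g^{-1}$. By Lemma 4 there is a chain $\mathcal B$ such that

$$\mathcal BR\mathcal B^{-1}=(\mathcal B\Psi g)R_0(\mathcal B\Psi g)^{-1}$$

is regular at $p$. Treating every pole in this way, we reach a potential $(u',\xi')$ for which $R$ is polynomial.

Then $R_0R$ is a polynomial orthosymplectic Darboux matrix from $(u',\xi')$ to $(u',-\xi')$, with body $1$. By Lemma 5 it is a product of nilpotent shifts. Every term of $\xi_{t_j}$ contains $\xi$ or one of its derivatives, so such shifts do not change the lowest nonzero component of the fermion. Hence $\xi'=0$. The same argument applied to $\mathcal W^{-1}$ connects $(\tilde u,\tilde\xi)$ to some $(\tilde u',0)$. This proves assertion 2.

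We now have a Darboux matrix from $(u',0)$ to $(\tilde u',0)$ with the same $f$. Its upper left block intertwines the two Schrödinger problems. Apply Case 4 to $u'$ once for each finite zero or pole of $f$ of odd order, and multiply the block on the right by the inverses of the corresponding $A_p$. The result is an intertwiner $A'$ whose body determinant is a square $h'^2$. The Darboux matrix $\operatorname{diag}(A',h')$ belongs to the case $f=h^2$, which has been treated. Since inverses of binary transformations are binary, the theorem follows. ∎

*Proof of Corollary 3.* The $(1,3)$ and $(2,3)$ entries of $M_x=[\mathcal L,M]$ give, for $\vartheta=M_{13}$,

$$\vartheta_{xx}-(\lambda+u)\vartheta=(M_{33}-M_{22})\xi-(M_{12}\xi)_x.$$

Let $H=\partial_x^2-u^\circ$. The operator $H-\lambda$ is injective on functions rational in $\lambda$. So $\vartheta$ has no components of degree less than $k$, and $(H-\lambda)\vartheta^{\langle k\rangle}=(h^2-f)\xi^{\langle k\rangle}$. If $f\ne h^2$, clearing denominators gives

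$$(H-\lambda)\sum_i\lambda^i\vartheta_i=Q(\lambda)\xi^{\langle k\rangle},\qquad Q\neq0.$$

Apply $H^i$ to the coefficient of $\lambda^i$ and sum over $i$. The left side telescopes to zero, so $Q(H)\xi^{\langle k\rangle}=0$, a contradiction. Finally, $\det A_p$ is not a square. ∎

**Remark.** The hypothesis of Corollary 3 cannot be replaced by $\xi\ne0$. A binary transformation of $(u,0)$, with $\sigma_1$ a nonzero odd constant, creates a fermion. Its inverse followed by Case 4 is a Darboux matrix with $f=p-\lambda$.

## 4 Discrete systems

By Section 3, the binary transformation is the basic one for (1). We now let $N$ be arbitrary and treat $\rho$ as an independent lattice field. Let $p_1,p_2,\dots$ be distinct numbers, and put

$$d_i=z_{[i]}-z,\qquad v_i=w_{[i]}-w,\qquad \gamma_{ij}=\frac{\omega(d_i,d_j)}{2(p_i-p_j)}\quad(i\neq j).$$

The discrete super KdV system is

$$z_{[12]}=z+\frac{v_2(v_1-\gamma_{12})\,d_1+v_1(v_2-\gamma_{12})\,d_2}{v_1v_2-\gamma_{12}^2}. \tag{7}$$

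It contains no derivatives. For a column $d$ with first entry $v$, put

$$\mathcal W(d,p)=1+\frac{d\,d^\flat}{2v(\lambda-p)}.$$

This is the matrix in (5), with $d=z_{[1]}-z$.

**Theorem 6.** *The following hold wherever the denominators are invertible.*

1. *System (7) is equivalent to the Lax equation*
$$\mathcal W(z_{[12]}-z_{[2]},p_1)\,\mathcal W(d_2,p_2)=\mathcal W(z_{[12]}-z_{[1]},p_2)\,\mathcal W(d_1,p_1), \tag{8}$$
*and it can be solved rationally for each of the four vertices.*
2. *It is consistent on a lattice of any dimension. Let $\Gamma_I$ be the matrix with diagonal entries $v_i$ and off-diagonal entries $\gamma_{ij}$, for $i,j$ in a set $I$ of directions. Then*
$$z_{[I]}=z+\sum_{i,j\in I}v_i\,(\Gamma_I^{-1})_{ij}\,d_j. \tag{9}$$
3. *If $z_{[1]}$ and $z_{[2]}$ are binary transforms of $z(x)$, then $z_{[12]}$ is a binary transform of both.*

*Proof.* Consider data consisting of $z$, columns $\varphi_i$ with first entries $\psi_i$, and a symmetric even matrix $(F_{ij})$ such that

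$$(p_j-p_i)F_{ij}=\omega(\varphi_i,\varphi_j). \tag{10}$$

Define the step in direction $k$, for $i,j\ne k$, by

$$z\to z-\frac{2\psi_k\varphi_k}{F_{kk}},\qquad \varphi_i\to\varphi_i-\frac{F_{ik}\varphi_k}{F_{kk}},\qquad F_{ij}\to F_{ij}-\frac{F_{ik}F_{kj}}{F_{kk}}. \tag{11}$$

It preserves (10), because $\omega(\varphi_i,\varphi_j)$ decreases by $[(p_k-p_i)+(p_j-p_k)]F_{ik}F_{kj}/F_{kk}$.

The step is Gaussian elimination with pivot $F_{kk}$ in the matrix $(F_{ij})$, bordered by the $\psi_i$, the $\varphi_j$ and the corner $z/2$. So the steps commute, and those in $I$ send $z$ to

$$z-2\sum_{i,j\in I}\psi_i(F_I^{-1})_{ij}\varphi_j.$$

This expression is unchanged by the scaling $\varphi_i\to c_i\varphi_i$, $F_{ij}\to c_ic_jF_{ij}$. The choice $c_i=-2\psi_i/F_{ii}$ gives $\varphi_i=d_i$ and $F_I=-2\Gamma_I$, and hence (9). For two directions, (9) is (7). The argument applies at every vertex, so (7) holds on every face. Arbitrary initial values $d_i$ arise from such data, and assertion 2 follows.

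Next add an arbitrary column $\varphi_0$ with $p_0=\lambda$. Step $k$ multiplies it by $\mathcal W(d_k,p_k)$, so commutativity gives (8).

Conversely, suppose that two values of $z_{[12]}$ satisfy (8), and consider the quotient of the two products. By the left side of (8), it has no pole outside $p_1$. By the right side, it has none outside $p_2$. It therefore equals its value $1$ at infinity. The second column of $\mathcal W(d,p)$ determines $d$, so the two values coincide. Since $\mathcal W(-d,p)=\mathcal W(d,p)^{-1}$, equation (8) is invariant under reflections of the square. This proves assertion 1.

Finally, let $\varphi_i$ solve (4) at $p_i$, with $F_{ii,x}=\psi_i^2$. Then step $k$ is the transformation (5), and it sends $\varphi_i$ to a solution of the new problem. By (3), $F_{ij,x}=\psi_i\psi_j$ for all $i,j$. Differentiating (11) shows that this relation is preserved, which gives assertion 3. ∎

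**Remark.** For $N=1$, substituting $\rho=w_x/2-w^2/4$ into the $w$- and $\xi$-components of (7) recovers the superposition formulas of [6, Section 4, Case C]. The $\rho$-component closes them on the lattice. The elimination (11) is the one that underlies the discrete CKP equation [14], and (8) is a refactorization problem of the kind studied in [15].

## 5 Continuum limit

Now $\Lambda$ is real. Let $(U,\Xi)$ be a smooth solution of (1) for $|t|\le T$, with period $\ell$ in $x$. Let $W$ be its potential:

$$W_x=U,\qquad W_t=U_{xx}-3U^2+12\,\Xi_x\cdot\Xi.$$

For $\varepsilon_1,\varepsilon_2>0$ put

$$x_{nm}=-2(n\varepsilon_1+m\varepsilon_2),\qquad t_{nm}=-\tfrac16(n\varepsilon_1^3+m\varepsilon_2^3).$$

Such coordinates are familiar from formal limits of the KdV lattice [16]. Convergence theorems for integrable discretizations of hyperbolic equations were proved in [17].

**Theorem 7.** *There are $C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon_2<\varepsilon_1=\varepsilon\le\varepsilon_0$ and $p_i=\varepsilon_i^{-2}$. Then (7) has a solution $z_{nm}$ on all of $\mathbb Z^2$, with invertible denominators and constructed only from the data at $t=0$, such that*

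$$\Big|w_{nm}+\frac{4n}{\varepsilon_1}+\frac{4m}{\varepsilon_2}-W\Big|+\Big|2\rho_{nm}+\frac{w_{nm}^2}2-U\Big|+\big|(-1)^{n+m}\xi_{nm}-\Xi\big|\le C\varepsilon^2$$

*whenever $|n|\varepsilon_1^3+|m|\varepsilon_2^3\le6T$. Here $W$, $U$ and $\Xi$ are evaluated at $(x_{nm},t_{nm})$.*

For $\varepsilon_2=\varepsilon/2$, these lattice points come within $O(\varepsilon)$ of every point with $0\le x\le\ell$ and $|t|\le T/2$.

The proof rests on an energy estimate, in which $\|\cdot\|_k$ is the periodic Sobolev norm.

**Lemma 8.** *Let $\mu$ be a constant, and let $\beta,\gamma$ range over a bounded set of real periodic $C^\infty$ functions. Suppose that real periodic functions satisfy*

$$f^++f=(1+e^2\gamma)q+e^2R,\qquad f^+-f=-\mu e\,q_x+e^3\beta q+e^3R'. \tag{12}$$

*Then for each $k$ and all sufficiently small real $e$,*

$$\|f^+\|_k\le(1+C|e|^3)\|f\|_k+C|e|^3\big(\|R\|_{k+1}+\|R'\|_k\big),$$

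$$\|q\|_k\le C\big(\|f\|_k+\|f^+\|_k+\|R\|_k\big).$$

*Proof.* Put $\Sigma=f^++f$ and $c=(1+e^2\gamma)^{-1}$. Then $q=c(\Sigma-e^2R)$, which gives the second bound. Substitute this into the second equation of (12) and take the $H^k$ inner product with $\Sigma$. Since $c-1=O(e^2)$ with all derivatives, integration by parts gives $|\langle(c\Sigma)_x,\Sigma\rangle_k|\le Ce^2\|\Sigma\|_k^2$. Hence

$$\|f^+\|_k^2-\|f\|_k^2\le C|e|^3\|\Sigma\|_k\big(\|\Sigma\|_k+\|R\|_{k+1}+\|R'\|_k\big).$$

Divide by $\|f^+\|_k+\|f\|_k\ge\|\Sigma\|_k$, and absorb the term $C|e|^3\|f^+\|_k$. ∎

*Proof of Theorem 7.*

**Step 1: the lattice solution.** Let $\mathcal I$ be the set of smooth real potentials of period $\ell$ with the same periodic and antiperiodic spectrum as $U^\circ(\cdot,0)$. This set is bounded in every $C^k$ [18]. Take $\varepsilon_0$ so small that $\varepsilon_0^{-2}+u>0$ for all $u\in\mathcal I$.

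Let $(u,\xi)$ be periodic with $u^\circ\in\mathcal I$, and let $0<|e|\le\varepsilon_0$. The system

$$y_x+y^2=e^{-2}+u+\xi\cdot s,\qquad s_x+ys=\xi,\qquad g_x+2yg=1 \tag{13}$$

has exactly one periodic solution with $ey^\circ>0$. (Its first two equations are the Miura map of [1].) Indeed, $e^{-2}+u^\circ>0$, so the Schrödinger equation has two positive Floquet solutions, one increasing and one decreasing. The function $y^\circ$ is the logarithmic derivative of one of them. All other components are found degree by degree, by inverting $\partial_x+y^\circ$ and $\partial_x+2y^\circ$. Also $eg^\circ>0$.

Let $\mathcal T_e$ be the binary transformation with

$$p=e^{-2},\qquad \psi_1=\exp\int_0^xy,\qquad \chi_1=\psi_1(1,y,s)^{\rm T},\qquad F=g\psi_1^2.$$

Put $\hat y=1/g-y$. By (13), $\hat y^\circ$ and $y^\circ$ have the same mean, and

$$\hat y_x+\hat y^2=y^2-y_x,\qquad v=-2(y+\hat y),\qquad \xi_{[1]}=s_x-\hat ys. \tag{14}$$

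Let $\breve u=u-2y_x$. Passing from $u^\circ$ to $\breve u^\circ$ exchanges the factors in

$$-\partial_x^2+u^\circ+e^{-2}=(\partial_x+y^\circ)(-\partial_x+y^\circ).$$

These factors are invertible on periodic and on antiperiodic functions, so $\breve u^\circ\in\mathcal I$. By (14), $\hat y^\circ$ plays the role of $y^\circ$ for $\breve u^\circ$. Hence the body of $u_{[1]}=\breve u-2\hat y_x$ also lies in $\mathcal I$, and $\mathcal T_e$ can be iterated indefinitely. The inverse in Proposition 1 has $-\hat y$ in place of $y$, so $\mathcal T_e^{-1}=\mathcal T_{-e}$.

Now take the data of $\mathcal T_{\varepsilon_1}$ and $\mathcal T_{\varepsilon_2}$ in (10). Under $x\to x+\ell$, the functions $\psi_i$ and $\sigma_i$ acquire a multiplier $\mu_i$ with $\mu_i^\circ>1$, and $F_{ij}$ acquires $\mu_i\mu_j$. Therefore

$$F_{ij}^\circ=\int_{-\infty}^x\psi_i^\circ\psi_j^\circ,$$

and this Gram matrix is positive definite. So the denominators in (7) are invertible.

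After step 1 of (11), the new $\psi_2$, $\sigma_2$ and $F_{22}$ keep their multipliers, and $F_{22}^\circ>0$. The new $\psi_2^\circ$ is thus a nonzero Floquet solution with multiplier greater than $1$. By uniqueness in (13), step 2 is $\mathcal T_{\varepsilon_2}$. The same holds with the indices exchanged. So the two transformations commute and satisfy (7).

Let $z$ be formed from $(W,\Xi)$ at $t=0$, and define

$$z_{nm}=\big(\mathcal T_{\varepsilon_1}^n\mathcal T_{\varepsilon_2}^mz\big)\big|_{x=0}.$$

**Step 2: a symmetric form of $\mathcal T_e$.** Put

$$y=e^{-1}+ea,\qquad \hat y=e^{-1}+eb,\qquad s=e\theta,$$

$$w^+=w_{[1]}+4/e,\qquad u^+=u_{[1]},\qquad \xi^+=-\xi_{[1]}.$$

Since $\xi\cdot s=s_x\cdot s$, equations (13) and (14) become $w^+-w=-2e(a+b)$ and

$$\begin{aligned}\breve u+u&=4a+2e^2(a^2-\theta_x\cdot\theta),&\qquad \breve u-u&=-2ea_x,\\ u^++\breve u&=4b+2e^2(b^2-\theta_x\cdot\theta),& u^+-\breve u&=-2eb_x,\\ \xi^++\xi&=\big(2+e^2(a+b)\big)\theta,& \xi^+-\xi&=-2e\theta_x-e^3Q\theta,\end{aligned} \tag{15}$$

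where $Q=(a+b)_x/(2+e^2(a+b))$. The transformation commutes with $\xi\to-\xi$ and with adding a constant to $w$. So it suffices to study the iterates of (15).

The bodies $a^\circ$ and $b^\circ$ are bounded in every $C^k$, uniformly in $e$ and along all iterates. Indeed, at an extremum of $y^\circ$ we have $(y^\circ)^2=e^{-2}+u^\circ$, so $y^\circ-e^{-1}=O(e)$. Differentiating the Riccati equation $k$ times and evaluating at an extremum of $\partial_x^ky^\circ$ gives $\partial_x^ky^\circ=O(e)$ by induction. The same argument applies to $\hat y^\circ$.

**Step 3: consistency.** For a function of $(x,t)$, let the superscripts $\pm$ denote its values at $(x\mp e,\ t\mp e^3/12)$. Define

$$\breve W=W+\tfrac12e^4\,\Xi_{xx}\cdot\Xi,\qquad \breve U=\breve W_x,$$

$$A=\frac{W^--\breve W}{2e},\qquad B=\frac{\breve W-W^+}{2e},\qquad \Theta=\frac{\Xi^++\Xi^-}{2+e^2(A+B)}.$$

Then $A$, $B$ and $\Theta$ are periodic and uniformly bounded with all derivatives. Substitute $U^-,\breve U,U^+,\Xi^-,\Xi^+,A,B,\Theta$ for $u,\breve u,u^+,\xi,\xi^+,a,b,\theta$ in (15). The first two equations in the right column and the last one in the left column hold exactly, as does $W^+-W^-=-2e(A+B)$.

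Taylor's formula gives

$$A=\frac U2+\frac{e}{4}U_x+\frac{e^2}{24}(2U_{xx}+W_t)+\frac{e^3}{48}(U_{xxx}+2U_t-12\,\Xi_{xx}\cdot\Xi)+O(e^4),$$

$$\Theta=\Xi+\frac{e^2}2(\Xi_{xx}-U\Xi)+O(e^4).$$

Also $B(e)=A(-e)$, and $\Theta$ is even in $e$. The residual of the first equation in the left column is

$$r(e)=\frac{e^2}{6}\big(U_{xx}-3U^2+12\,\Xi_x\cdot\Xi-W_t\big)+\frac{e^3}{12}\big(U_{xxx}-6UU_x+12\,\Xi_{xx}\cdot\Xi-U_t\big)+O(e^4),$$

and that of the second is $r(-e)$. The residual of the last equation in the right column is odd in $e$ and equals

$$\frac{e^3}6\big(4\Xi_{xxx}-6U\Xi_x-3U_x\Xi-\Xi_t\big)+O(e^5).$$

By (1), these three residuals are $O(e^4)$, $O(e^4)$ and $O(e^5)$ in every $C^k$.

**Step 4: stability.** Take any finite sequence of steps $e_i$ with $|e_i|\le\varepsilon$ and $\sum|e_i|^3\le6T$. Compare the iterates of (15) with the exact solution at $(x-2\sum e_i,\ -\frac16\sum e_i^3)$, the sums running over the steps already taken. Compare the auxiliary variables with those of Step 3, centred at the midpoint of each step. Denote the differences by $\delta u$, $\delta a$, and so on. Initially $\delta w=\delta u=\delta\xi=0$.

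We claim that $\delta u$, $\delta\breve u$, $\delta\xi$, $\delta a$, $\delta b$ and $\delta\theta$ are $O(\varepsilon^2)$. This means that each $H^k$ norm is at most $C_k\varepsilon^2$ for $\varepsilon\le\varepsilon^{(k)}$, uniformly over all such sequences. We argue by induction on the Grassmann degree $j$, working coefficientwise in a basis of $\Lambda$.

*Let $j$ be even.* For $j=0$, the degree-$j$ part of $a^2-A^2$ is $(a^\circ+A^\circ)\delta a^\circ$. For $j>0$ it is $2a^\circ\delta a^{\langle j\rangle}$ plus terms involving only $A$ and lower components of $\delta a$. These terms are $O(\varepsilon^2)$ by induction. The degree-$j$ part of $\theta_x\cdot\theta-\Theta_x\cdot\Theta$ is also $O(\varepsilon^2)$, since it involves only lower components of $\delta\theta$. With Step 3, it follows that

$$(f,f^+,q)=(\delta u,\ \delta\breve u,\ 4\delta a)^{\langle j\rangle}$$

satisfies (12) with $\mu=\frac12$, $\beta=R'=0$ and $R=O(\varepsilon^2)$. The coefficient $\gamma$ is $(a^\circ+A^\circ)/2$ or $a^\circ$, and is bounded by Step 2. The same holds for $(\delta\breve u,\delta u^+,4\delta b)^{\langle j\rangle}$.

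*Let $j$ be odd.* Only components of $a$ and $b$ of degree less than $j$ occur in the degree-$j$ part of the last line of (15). Hence

$$(f,f^+,q)=(\delta\xi,\ \delta\xi^+,\ 2\delta\theta)^{\langle j\rangle}$$

satisfies (12) with $\mu=1$, $\gamma=(a^\circ+b^\circ)/2$, $\beta=-Q^\circ/2$ and $R,R'=O(\varepsilon^2)$.

In both cases, Lemma 8 shows that one step replaces the norm $\mathcal E$ of the error by at most $(1+C|e|^3)\mathcal E+C|e|^3\varepsilon^2$. Since $\sum|e_i|^3\le6T$, we obtain $\mathcal E=O(\varepsilon^2)$. The second bound of the lemma then controls $\delta a$, $\delta b$ or $\delta\theta$. This proves the claim.

Finally, $\delta w$ changes in each step by $-2e(\delta a+\delta b)$, so it is periodic. Thus $\delta u=\delta w_x$ and $\delta\breve u$ have zero mean. Averaging the first two equations in the left column of (15) shows that the means of $\delta a$ and $\delta b$ are $O(e^2\varepsilon^2)$. So the mean of $\delta w$ changes by $O(|e|^3\varepsilon^2)$ per step, and $\delta w=O(\varepsilon^2)$.

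Only finitely many values of $k$ are needed to reach these bounds in $H^1$, and this fixes $\varepsilon_0$. Take $|n|$ steps of size $\pm\varepsilon_1$ and $|m|$ steps of size $\pm\varepsilon_2$, with the signs of $n$ and $m$. Evaluation at $x=0$, together with $u=2\rho+w^2/2$, gives the theorem. ∎

## 6 Conclusion

The rational Darboux transformations of Kupershmidt's super KdV equation have been classified. For a generic fermion they are generated by the binary transformation, the sign change and nilpotent time shifts, and no elementary transformation exists. The binary transformation yields the fully discrete system (7). This system is multidimensionally consistent and approximates every smooth real periodic solution to second order.

Two questions are not settled here. The classification is proved only for $N=1$. Theorem 7 concerns the lattice solutions constructed in its proof, and does not assert stability under arbitrary perturbations of the lattice initial data.
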